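# A direct proof of the structure theorem for holomorphic vector fields on Kähler–Ricci limit solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Futaki, Honda and Saito showed that if a $\mathbb Q$-Fano variety carries a Kähler–Ricci limit soliton, and its holomorphic vector fields are $L^2$ with smooth potentials, then their Lie algebra has the same structure as on a smooth soliton. We give a short proof that uses neither spectral convergence nor nonsmooth tensor calculus. We show that the canonical potential of an $L^2$ holomorphic vector field is bounded and has bounded gradient. The classical computation then applies on the regular set.

## 1. Introduction

### The theorem

We work in the following setting.

**(S)** $Z$ is a compact noncollapsed Gromov–Hausdorff limit of closed Riemannian manifolds of dimension $n=2m$ with a uniform lower Ricci bound. It carries its $n$-dimensional Hausdorff measure $dv$. The set $M\subset Z$ is open, connected and of full measure, and on $M$ the distance is locally that of a smooth Kähler metric $\omega$. There is a bounded real function $F\in C^\infty(M)$ with
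$$\operatorname{Ric}(\omega)-\omega=i\partial\bar\partial F,$$
and the vector field $\xi=g^{j\bar k}F_{\bar k}\,\partial_j$ is holomorphic and $L^2$.

A *$\mathbb Q$-Fano variety* is a normal projective variety $X$ such that $-K_X$ is an ample $\mathbb Q$-Cartier divisor. Its holomorphic vector fields form a finite-dimensional Lie algebra $\mathfrak{hol}(X)$.

**Theorem 1.** *Assume (S), and suppose that $M$ is, as a complex manifold, the regular part of a $\mathbb Q$-Fano variety $X$. Suppose that every holomorphic vector field on $X$ is $L^2$ on $M$. Let $\mathfrak{hol}_\alpha(X)$ be the $\alpha$-eigenspace of $-\operatorname{ad}\xi$. Then*
$$\mathfrak{hol}(X)=\mathfrak{hol}_0(X)\oplus\bigoplus_{\alpha>0}\mathfrak{hol}_\alpha(X).$$
*The sum over $\alpha>0$ is a nilpotent ideal. The algebra $\mathfrak{hol}_0(X)$ is the complexification of a compact Lie algebra of Killing fields, and it is a maximal reductive subalgebra.*

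A Ricci limit $\mathbb Q$-Fano space that is a Kähler–Ricci limit soliton in the sense of Futaki, Honda and Saito satisfies (S) with $M=X_{\rm reg}$; see [FHS, §2.1, (5.1a), Definition 5.6 and §6]. So Theorem 1 contains their main theorem, [FHS, Theorem 6.4].

### Previous work

For smooth $X$ the theorem is due to Tian and Zhu [TZ], following Matsushima and Calabi [Ca].

The only earlier proof I know in the generality of [FHS] is theirs. It develops $L^p$-convergence of complex tensor fields and convergence of weighted $\bar\partial$-Laplacians. It then constructs a weak covariant derivative $\nabla''$, proves its stability, and passes a Weitzenböck inequality to the limit. Reductivity comes from the Cheeger–Colding theorem that the isometry group of $Z$ is a Lie group.

Reductivity alone is also known under other hypotheses. Berman and Witt Nyström [BW] prove it by pluripotential theory for solitons with continuous potentials. Tian [Ti] and Wang–Zhu [WZ, §7.1] prove it for limits of a continuity path and of the Kähler–Ricci flow, respectively. Conlon–Deruelle [CD] and Esparza–Zhang [EZ] prove it for complete smooth shrinkers.

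### What is new

The proof below works on the manifold $M$, and no function or tensor is passed through a Gromov–Hausdorff limit. It rests on two observations.

1. Averaging along the flow of a holomorphic field $V$ shows that its canonical potential has the same weighted $L^2$ norm as $V$ (Lemma 3).
2. On a Kähler manifold, Green's formula can be written using only $u$ and $\bar\partial u$. This gives a removable singularity lemma that needs no information on $\partial u$ (Lemma 5).

These lemmas also replace a faulty step. The proof of [FHS, Theorem 6.4] uses [FHS, Proposition 3.19], whose proof asserts that truncating $\operatorname{Re}f$ and $\operatorname{Im}f$ does not increase $\|\bar\partial f\|_2$. This fails for $f=1/z$ on $\mathbb P^1\setminus\{0\}$, which is also a counterexample to part (2) of that proposition.

The remaining ideas are known, and we prove what we use. The operator $L$ and the Bochner formula of §2 are Futaki's [Fu], and §5 follows Calabi's scheme. Lemma 2 is a cutoff construction of Chern–Levine–Nirenberg type. Cutoffs and gradient bounds are used to integrate Bochner formulas on singular spaces in [BKMR] and [Ho].

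Sections 2–5 prove Theorem 1. Section 6, which is not needed for it, addresses the two questions in [FHS, Remark 6.6] for solitons. The $L^2$ holomorphic fields always form a Lie algebra, and the $L^2$ hypothesis is automatic when $\omega$ has bounded local potentials. The convergence theorems of [FHS] are neither used nor reproved.

### Quoted results

Besides textbook material, we use two standard facts.

**(A) Heat kernel bounds.** Balls of radius $r\le1$ in $Z$ have measure comparable to $r^n$, by Bishop–Gromov and volume convergence [CC]. The space $Z$ is $RCD^*(K,n)$ for some $K<0$ [EKS]. Hence, by [JLZ, Theorem 1.2 and Corollary 1.2], its heat kernel satisfies the Li–Yau bounds
$$p_t(x,y)+\sqrt t\,|\nabla_y p_t(x,y)|\le Ct^{-n/2}e^{-d(x,y)^2/Ct}\qquad(0<t\le1,\ \text{a.e. }x,y).$$
This concerns only the real, unweighted Laplacian.

**(B) Normal varieties.** Let $X$ be a normal projective variety. If $U\subset X$ is open, a plurisubharmonic function on $U\cap X_{\rm reg}$ is locally bounded above in $U$ [GR]. A holomorphic vector field on $X_{\rm reg}$ extends to $X$, and it generates a holomorphic action of $\mathbb C$ on $X$ that preserves $X_{\rm reg}$ [Ka].

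## 2. Local formulas

Put $\mu=e^Fdv$. Since $F$ is bounded, $\mu$ and $dv$ are finite measures with the same $L^p$ spaces. Write $\operatorname{div}$ and $\operatorname{div}_0$ for the divergences of complex vector fields with respect to $\mu$ and $dv$, so that $\mathcal L_Y\mu=(\operatorname{div}Y)\mu$. Functions are complex valued unless stated otherwise. With $\omega=ig_{j\bar k}\,dz^j\wedge d\bar z^k$, set
$$\nabla'f=g^{j\bar k}f_{\bar k}\partial_j,\qquad \nabla''f=g^{j\bar k}f_j\partial_{\bar k},\qquad \Delta f=g^{j\bar k}f_{j\bar k}.$$
Then $(\nabla'f)h=(\nabla''h)f$ and $|\nabla'f|=|\bar\partial f|$. As $\omega$ is Kähler, $\Delta f=\operatorname{div}_0\nabla'f=\operatorname{div}_0\nabla''f$. Define
$$Lf=-\operatorname{div}\nabla'f=-\Delta f-\bar\xi f.\tag{1}$$

Let $\rho$ be the density of $\mu$ in holomorphic coordinates. The equation in (S) says that $\partial_j\partial_{\bar k}\log\rho=-g_{j\bar k}$. A $(1,0)$-field $W$ has $\operatorname{div}W=\partial_jW^j+W^j\partial_j\log\rho$. Therefore
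$$\partial_{\bar k}\operatorname{div}W=\operatorname{div}(\partial_{\bar k}W)-g_{j\bar k}W^j.\tag{2}$$

**Canonical potentials.** For a holomorphic field $V$ on $M$, put $u_V=-\operatorname{div}V$. By (2) and the identity $\mathcal L_{[V,W]}=[\mathcal L_V,\mathcal L_W]$, holomorphic fields $V,W$ satisfy
$$\nabla'u_V=V,\qquad Lu_V=u_V,\qquad u_{[V,W]}=Vu_W-Wu_V.\tag{3}$$
In particular, smooth potentials always exist.

The function $u_\xi=-\Delta F-|\bar\partial F|^2$ is real. So $u_\xi-F$ is real and holomorphic, hence constant. Adding a constant to $F$ does not change $\operatorname{div}$, so we may assume $u_\xi=F$. This means
$$\Delta e^F=-Fe^F.\tag{4}$$

**Bochner formula.** Let $f$ be smooth and $W=\nabla'f$. In normal coordinates at a point, $\partial_{\bar k}W^j=f_{\bar j\bar k}$ is symmetric in $j$ and $k$. Hence $\partial_{\bar k}W^j\,\partial_j\overline{W^k}=|\bar\partial W|^2$, and (2) gives
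$$\operatorname{div}\big(\overline{W^k}\,\partial_{\bar k}W\big)=|\bar\partial W|^2-\overline W(Lf)+|W|^2.$$
Adding $\operatorname{div}\big((Lf)\overline W\big)=\overline W(Lf)-|Lf|^2$, we obtain
$$\operatorname{div}\big(\overline{W^k}\,\partial_{\bar k}W+(Lf)\overline W\big)=|\bar\partial W|^2+|W|^2-|Lf|^2.\tag{5}$$
The vector field on the left is globally defined on $M$.

## 3. Two consequences of projectivity

In this section $M=X_{\rm reg}$ for a $\mathbb Q$-Fano variety $X$.

**Lemma 2.** *There are functions $\chi_k\in C_c^\infty(M)$ with*
$$0\le\chi_k\le1,\qquad\chi_k\to1\ \text{a.e.},\qquad\|d\chi_k\|_2\to0.\tag{6}$$

*Proof.* If $X$ is smooth, take $\chi_k=1$. Otherwise embed $X$ in $\mathbb P^N$ by a basis $s_0,\dots,s_N$ of $H^0(X,-rK_X)$, and let $\theta=i\partial\bar\partial\log\sum|s_j|^2$ be the Fubini–Study form. The volume form $\mu$ is a Hermitian metric on $-K_M$ with curvature $\omega$. So the function
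$$\varphi=-\log\sum|s_j|_\mu^2$$
satisfies $\theta+i\partial\bar\partial\varphi=r\omega$. By (B), $\varphi$ is bounded above.

Choose homogeneous polynomials $P_a$ of a common degree $\ell$ that cut out $X_{\rm sing}$. Put
$$\tau=\varphi+\log\frac{\sum|P_a(s)|^2}{(\sum|s_j|^2)^\ell}-C,\qquad\Theta=(\ell+1)\theta,$$
with $C$ so large that $\tau\le0$. Then $\tau$ is smooth on $M$, tends to $-\infty$ at $X_{\rm sing}$, and satisfies $\Theta+i\partial\bar\partial\tau\ge\omega$.

Mollify $\max(0,1+t)$ to get a smooth convex function $\kappa$ with $\kappa(t)=0$ for $t\le-3/2$ and $\kappa(t)=1+t$ for $t\ge-1/2$. Put $\chi_k=\kappa(\tau/k)$. These functions have compact support, take values in $[0,1]$, and tend to $1$. Since $0\le\kappa'\le1$ and $\kappa''\ge0$, we have $k\,i\partial\bar\partial\chi_k\ge-\Theta$.

Thus the closed form $\Omega_k=\Theta+4k\,i\partial\bar\partial\chi_{4k}$ is semipositive. On $\{\tau>-2k\}$, which contains $\operatorname{supp}\chi_k$, it equals $\Theta+i\partial\bar\partial\tau\ge\omega$. Therefore
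$$\begin{aligned}
\int_M i\partial\chi_k\wedge\bar\partial\chi_k\wedge\omega^{m-1}
&\le\int_M i\partial\chi_k\wedge\bar\partial\chi_k\wedge\Omega_k^{m-1}
=-\int_M\chi_k\,i\partial\bar\partial\chi_k\wedge\Omega_k^{m-1}\\
&\le\frac1k\int_M\Theta\wedge\Omega_k^{m-1}=\frac1k\int_M\Theta^m.
\end{aligned}$$
Both equalities are Stokes' theorem for compactly supported forms. The last integral is finite, being a multiple of $\deg X$. ∎

**Lemma 3.** *Every holomorphic vector field $V$ on $M$ satisfies $\int|u_V|^2d\mu=\int|V|^2d\mu$ in $[0,\infty]$.*

*Proof.* Let $\Phi_z$, $z\in\mathbb C$, be the flow of $V$ given by (B), and write $u=u_V$. We have $\mathcal L_V\mu=-u\mu$ and $\overline Vu=|V|^2$. Hence
$$\partial_{\bar z}\partial_z\,\Phi_z^*\mu=\Phi_z^*(\mathcal L_{\overline V}\mathcal L_V\mu)=\Phi_z^*\big((|u|^2-|V|^2)\mu\big).$$
Take $0\le\beta\in C_c^\infty(\mathbb C)$ with $\int\beta\,dA=1$. Integrating by parts in $z$ gives an identity of top-degree forms on $M$:
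$$\int_{\mathbb C}\beta\,\Phi_z^*(|u|^2\mu)\,dA=\int_{\mathbb C}\beta\,\Phi_z^*(|V|^2\mu)\,dA+\int_{\mathbb C}\beta_{z\bar z}\,\Phi_z^*\mu\,dA.$$
Now integrate over $M$. Each $\Phi_z$ is a biholomorphism of $M$, so by Tonelli's theorem the first two terms give $\int|u|^2d\mu$ and $\int|V|^2d\mu$. Since $\mu(M)<\infty$, Fubini's theorem applies to the last term and gives $\mu(M)\int\beta_{z\bar z}\,dA=0$. ∎

## 4. Two analytic lemmas

This section uses only (S) and cutoffs as in (6).

**Lemma 4.** *Let $Y$ be a smooth complex vector field on $M$.*

*(a) If $Y\in L^2$ and $\operatorname{div}Y\in L^1$, then $\int\operatorname{div}Y\,d\mu=0$.*

*(b) If $|Y|\le C(1+b)$ and $|\operatorname{div}Y-b^2|\le C$ for a continuous function $b\ge0$, then $b\in L^2$, and so (a) applies.*

*The same statements hold for $\operatorname{div}_0$ and $dv$.*

*Proof.* For (a), note that $\int\chi_k\operatorname{div}Y\,d\mu=-\int Y(\chi_k)\,d\mu\to0$. For (b), integration by parts gives
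$$\|\chi_kb\|_2^2\le C'+\Big|\int\chi_k^2\operatorname{div}Y\,d\mu\Big|\le C'+C'\|d\chi_k\|_2\,(1+\|\chi_kb\|_2).$$
So $\|\chi_kb\|_2$ is bounded, and $b\in L^2$ by Fatou's lemma. The proof for $dv$ is identical. ∎

**Lemma 5.** *Let $u\in C^\infty(M)$ satisfy $u,\bar\partial u\in L^2$ and $|\Delta u|\le C(|u|+|\bar\partial u|)$. Then $u$ and $du$ are bounded.*

*Proof.* Let $\Delta_Z$ be the self-adjoint Laplacian on $L^2(Z,dv)$, scaled to agree with $\Delta$ on $M$. Put $H_t=e^{t\Delta_Z}$ and
$$R=(1-\Delta_Z)^{-1}=\int_0^\infty e^{-t}H_t\,dt.$$
Let $2\le p\le2n$ and $\frac1q=\frac1p-\frac1{2n}$. For $\frac1s=1-\frac1{2n}$, the right side of the bound in (A) has $L^s$ norm at most $Ct^{-1/4}$ in each variable. Young's inequality for integral kernels then gives
$$\|H_tf\|_q+\|dH_tf\|_q\le Ct^{-3/4}\|f\|_p\qquad(0<t\le1).$$
For $t\ge1$ the left side is at most $C\|f\|_p$, because $H_t=H_1H_{t-1}$ and $H_{t-1}$ is a contraction of $L^p$. Integrating in $t$,
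$$\|Rf\|_q+\|dRf\|_q\le C\|f\|_p.\tag{7}$$

Let $\eta\in C_c^\infty(M)$ be real, and put $h=R\eta$. By (7) with $p=2n$, both $h$ and $dh$ are bounded. By elliptic regularity, $h$ is smooth on $M$, where $h-\Delta h=\eta$. The field
$$Y=h\nabla'u-u\nabla''h$$
does not involve $\partial u$, so it is $L^2$. Also $\operatorname{div}_0Y=h\Delta u-u\Delta h$ is $L^1$. Lemma 4(a) and the symmetry of $R$ give
$$\int u\eta\,dv=\int u(h-\Delta h)\,dv=\int(u-\Delta u)h\,dv=\int R(u-\Delta u)\,\eta\,dv.$$
Since $\eta$ is arbitrary, $u=R(u-\Delta u)$.

If $u,\bar\partial u\in L^p$, then $u-\Delta u\in L^p$ by hypothesis, so $u,du\in L^q$ by (7). Starting from $p=2$, we reach $q=\infty$ in $n$ steps. ∎

## 5. Proof of Theorem 1

Let
$$\mathfrak h=\{V\text{ holomorphic on }M:\ V\in L^2,\ u_V\in L^2\}.$$
It contains $\xi$. By (B), Lemma 3 and the hypothesis of the theorem, $\mathfrak h=\mathfrak{hol}(X)$. In particular $\mathfrak h$ is a finite-dimensional Lie algebra. Write $\mathfrak h_\alpha$ for the $\alpha$-eigenspace of $-\operatorname{ad}\xi$.

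**Step 1: $u_V$ and $du_V$ are bounded for every $V\in\mathfrak h$.**

By (4), Lemma 5 applies to $e^F$. So $\xi$ is bounded. By (1) and (3),
$$\Delta u_V=-u_V-\bar\xi u_V,\qquad|\bar\xi u_V|\le|\xi|\,|\bar\partial u_V|.$$
So Lemma 5 applies to $u_V$.

**Step 2: fields with real potential act by Hermitian operators.**

Give $\mathfrak h$ the inner product $(V,V')=\int u_V\overline{u_{V'}}\,dv$. Suppose that $W\in\mathfrak h$ has real potential $w=u_W$, and put $T=W-\overline W$. Since $Vw=(\nabla''w)u_V=\overline Wu_V$, formula (3) gives
$$u_{[W,V]}=Tu_V.\tag{8}$$
We have $\overline T=-T$ and $\operatorname{div}_0T=\Delta w-\Delta w=0$. Hence
$$\operatorname{div}_0(u_V\overline{u_{V'}}\,T)=(Tu_V)\overline{u_{V'}}-u_V\overline{Tu_{V'}}.$$
Everything here is bounded, so Lemma 4(a) shows that $\operatorname{ad}W$ is Hermitian. Taking $W=\xi$, we get $\mathfrak h=\bigoplus_{\alpha\in\mathbb R}\mathfrak h_\alpha$.

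**Step 3: the eigenvalues are nonnegative.**

For $V\in\mathfrak h$ and $u=u_V$, formulas (1) and (8) give
$$\overline{L\bar u}=-\Delta u-\xi u=Lu-(\xi-\bar\xi)u=u-u_{[\xi,V]}.\tag{9}$$
Let $0\ne V\in\mathfrak h_\alpha$, and put $f=\bar u$ and $W=\nabla'f$. Then $Lf=(1+\alpha)f$. By Step 1, $f$, $W$ and $Lf$ are bounded.

Take norms in $L^2(\mu)$. Lemma 4(a), applied to $\bar fW$, gives $\|W\|^2=(1+\alpha)\|f\|^2$. Lemma 4(b), applied to (5) with $b=|\bar\partial W|$, then gives
$$\|\bar\partial W\|^2=(1+\alpha)^2\|f\|^2-\|W\|^2=\alpha\|W\|^2.\tag{10}$$
If $W$ were zero, then $f$ would be holomorphic, so $\Delta u=0$ and $\operatorname{div}_0(\bar uV)=|V|^2$. Lemma 4(a) would force $V=0$. Hence $W\neq0$, and $\alpha\ge0$.

**Step 4: $\mathfrak h_0$ is reductive.**

If $\alpha=0$ in Step 3, then $W$ is holomorphic by (10), and $u_W=Lf=\bar u$. So $W\in\mathfrak h$, and $\operatorname{Re}u$ and $\operatorname{Im}u$ are canonical potentials of elements of $\mathfrak h$. Conversely, if $V\in\mathfrak h$ has real potential, then (9) gives $[\xi,V]=0$. Therefore
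$$\mathfrak h_0=\mathfrak k\oplus i\mathfrak k,\qquad\mathfrak k=\{V\in\mathfrak h:\ u_V\text{ is purely imaginary}\}.$$
By (8), the bracket of two fields with real potentials has imaginary potential. So $\mathfrak k$ is a real Lie subalgebra. By Step 2, it acts on $\mathfrak h$ by skew-Hermitian operators. Thus $\mathfrak k$ has an invariant inner product, so it is a compact Lie algebra and $\mathfrak h_0$ is reductive.

If $V\in\mathfrak k$ and $u_V=iw$, then $\iota_{V+\overline V}\,\omega=-dw$. So $V+\overline V$ preserves both $\omega$ and the complex structure. The injective homomorphism $V\mapsto V+\overline V$ therefore identifies $\mathfrak k$ with a Lie algebra of Killing fields.

**Step 5: maximality.**

The Jacobi identity gives $[\mathfrak h_\alpha,\mathfrak h_\beta]\subset\mathfrak h_{\alpha+\beta}$. So $\mathfrak n=\bigoplus_{\alpha>0}\mathfrak h_\alpha$ is a nilpotent ideal. Let $\mathfrak r\supset\mathfrak h_0$ be a reductive subalgebra of $\mathfrak h$. Then $\mathfrak r=\mathfrak h_0\oplus(\mathfrak r\cap\mathfrak n)$. A nilpotent ideal of a reductive Lie algebra is central, so $\mathfrak r\cap\mathfrak n$ commutes with $\xi\in\mathfrak h_0$. It therefore lies in $\mathfrak h_0\cap\mathfrak n=0$. Thus $\mathfrak r=\mathfrak h_0$, and Theorem 1 is proved. ∎

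## 6. Complements

**Theorem 6.** *Assume only (S) and the existence of cutoffs as in (6). Then $\mathfrak h$ is a finite-dimensional Lie algebra, and all conclusions of Theorem 1 hold with $\mathfrak h$ in place of $\mathfrak{hol}(X)$.*

*In particular, if (S) holds and $M$ is the regular part of a $\mathbb Q$-Fano variety, then the $L^2$ holomorphic vector fields form a Lie algebra with this structure.*

*Proof.* Step 1 applies unchanged. Steps 2–5 need in addition only that $\mathfrak h$ is finite-dimensional and closed under brackets.

Let $V\in\mathfrak h$ and $u=u_V$. Lemma 4(a), applied to $\bar uV$, gives $\|V\|=\|u\|$ in $L^2(\mu)$. The iteration in Lemma 5 then gives $\sup|u|\le C\|u\|$, with $C$ independent of $V$. So orthonormal potentials $u_1,\dots,u_N$ satisfy $\sum|u_j|^2\le C^2$ at every point. Integrating gives $N\le C^2\mu(M)$.

Next let $f$ be $\operatorname{Re}u$ or $\operatorname{Im}u$, and put $W=\nabla'f$. Both $W$ and $\Delta f$ are bounded. Covariant derivatives of type $(1,0)$ commute on a Kähler manifold, and the matrix $(f_{j\bar k})$ is Hermitian. Hence
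$$\operatorname{div}_0\big(\nabla_WW-(\Delta f)W\big)=|\partial\bar\partial f|^2-(\Delta f)^2.$$
Lemma 4(b) gives $\partial\bar\partial u\in L^2$, that is, $\nabla V\in L^2$. So for $V,V'\in\mathfrak h$, the field $[V,V']=\nabla_VV'-\nabla_{V'}V$ is $L^2$. Its potential is bounded by (3), so it lies in $\mathfrak h$.

The last assertion follows from Lemmas 2 and 3. ∎

**Remark.** Theorem 6 also covers the almost smooth solitons of [FHS, Theorem 5.7] under their zero-capacity condition (5.3a), which gives (6) by truncation and smoothing. Their proof uses that condition too, through their Proposition 3.8. The fields they consider lie in $\mathfrak h$: if $u,\bar\partial u\in L^2$ and $Lu=u$, then Lemmas 5 and 4 and formula (5) show that $\nabla'u$ is holomorphic.

Every $\operatorname{ad}\xi$-invariant subalgebra $\mathfrak a\subset\mathfrak h$ inherits the eigenspace decomposition. Its zero part $\mathfrak a_0$ is the complexification of $\mathfrak a\cap\mathfrak k$ exactly when the potentials of $\mathfrak a_0$ are closed under conjugation. This proviso is omitted in [FHS, Theorem 5.7], but a Borel subalgebra of $\mathfrak{hol}(\mathbb P^1)$ shows that it is needed.

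**Proposition 7.** *Assume (S) with $M=X_{\rm reg}$ for a $\mathbb Q$-Fano variety $X$. If the potential $\varphi$ in the proof of Lemma 2 is bounded, then every holomorphic vector field $V$ on $X$ is $L^2$.*

*Proof.* Use the notation of Lemma 3, with $\beta$ supported in the unit disc, and write $\Phi_z^*\mu=e^{-\psi}\mu$. Then $\psi_z=u_V\circ\Phi_z$, so $\psi_{z\bar z}=|V|^2\circ\Phi_z\ge0$. Moreover
$$e^{-r\psi-\varphi}=\Big(\sum|(\Phi_z)_*s_j|_\mu^2\Big)\circ\Phi_z.$$
For $|z|\le1$, the maps $(\Phi_z)_*$ form a compact family of invertible linear maps of $H^0(X,-rK_X)$. So the right side is uniformly comparable to $e^{-\varphi\circ\Phi_z}$, and $\psi$ is bounded for $|z|\le1$. Therefore
$$\int_M|V|^2d\mu=\int_M\!\int_{\mathbb C}\beta\,\psi_{z\bar z}\,e^{-\psi}\,dA\,d\mu\le C\int_M\!\int_{\mathbb C}\beta_{z\bar z}\,\psi\,dA\,d\mu<\infty.\qquad∎$$
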